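\documentclass[10pt]{amsart}
\usepackage[a4paper, total={6in,8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abar}{\overline{a}}
\newcommand{\bbar}{\overline{b}}
\newcommand{\intxv}{\int_{xv}}
\newcommand{\intvv}{\int_{vv_*}}
\newcommand{\intxvv}{\int_{xvv_*}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakstarto}{\overset{\ast}{\rightharpoonup}}
\newcommand{\proofpart}[2]{\par\medskip\noindent\emph{Step #1: #2.}\ }
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The Landau-Fermi-Dirac equation with soft potentials]{Global solutions to the Landau-Fermi-Dirac equation for all soft potentials, with or without saturation}
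\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the non-homogeneous Landau-Fermi-Dirac (LFD) equation in dimension $N\ge3$ has a global weak solution for every soft potential, $-N\le\gamma<0$, and every initial datum that obeys the Pauli bound and has finite mass, energy and moment of inertia. Large-data existence was previously known for the Coulomb potential, under non-saturation assumptions. The main point is that saturation does not destroy compactness: the entropy dissipation dominates a functional which is free of the degenerate factor $f(1-f)$ and controls the total variation in velocity away from at most one point.

We also show that all weak solutions conserve energy when $\gamma\le1-N$. In dimension three this covers the Coulomb potential and all very soft potentials. Finally, weak solutions are not unique for any fully saturated datum whose velocity sections are not balls.
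\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In kinetic theory, the state of a gas at time $t$ is its density $f(t,x,v)$ in the space of positions and velocities. When the particles interact at long range, collisions are mostly grazing and are modelled by the Landau operator \cite{landau}. When the particles are fermions, a collision can only send a particle to an unoccupied state. The resulting model is the Landau-Fermi-Dirac (LFD) equation
\begin{equation}\label{eq:lfd}
\partial_t f+v\cdot\nabla_x f=\Div_v\int a(v-v_*)\Big(f_*(1-\delta f_*)\nabla_v f-f(1-\delta f)\nabla_{v_*}f_*\Big)\,dv_*,
\qquad f|_{t=0}=f_0 .
\end{equation}
Here $x,v\in\R^N$, $f_*=f(t,x,v_*)$, $\delta>0$ is the quantum parameter, and
\[
a(z)=\Gamma(|z|)\,\Pi(z),\qquad \Gamma(r)=r^{\gamma+2},\qquad \Pi(z)=I-\frac{z\otimes z}{|z|^2}.
\]
One speaks of a Coulomb potential if $\gamma=-N$, of very soft potentials if $-N<\gamma<-2$, of moderately soft potentials if $-2\le\gamma<0$, and of Maxwellian or hard potentials if $0\le\gamma\le1$.

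Formally, \eqref{eq:lfd} conserves the mass, the momentum, the kinetic energy and the moment of inertia $\iint f|x-tv|^2$. It dissipates the Fermi-Dirac entropy and preserves the Pauli bound $0\le f\le1/\delta$. For the classical Boltzmann and Landau equations, which have no such bound, the large-data theory rests on renormalized solutions \cite{diperna-lions,lions,villani}. The Pauli bound allows one to work with distributions instead. However, it comes with a new degeneracy, since the diffusion vanishes wherever $f(t,x,\cdot)$ takes only the values $0$ and $1/\delta$.

Global solutions of the Boltzmann-Fermi-Dirac equation were obtained by Dolbeault \cite{dolbeault}, Alexandre \cite{alexandre} and Lu \cite{lu08}. The homogeneous LFD equation was solved by Bagland \cite{bagland} for hard potentials, by Alonso, Bagland, Desvillettes and Lods \cite{abdl22} for moderately soft ones, and by Golding, Gualdani and Zamponi \cite{ggz} in the Coulomb case.

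We know of two large-data existence results for the non-homogeneous equation. Sampaio \cite{sampaio} constructed global weak solutions for the Coulomb potential when $\sup f_0<1/\delta$. For general data, or for very soft potentials, he solved a modified equation, in which collisions are switched off outside an unknown set of points $(t,x)$. More recently, Golding and Henderson \cite{gh} constructed global smooth solutions on $\mathbb T^3\times\R^3$ for the Coulomb potential. Their data decay rapidly in $v$, uniformly in $x$, and stay away from $0$ and $1/\delta$ on some ball. Both works show that the solution does not saturate, by comparison arguments whose bounds close only for $\gamma=-N$.

In this paper we make no attempt to prevent saturation. We show that strong compactness holds even when it occurs. This gives global weak solutions of the unmodified equation for all $-N\le\gamma<0$ and all data (Theorem \ref{thm:existence}). We then prove that the energy, for which only an inequality is obtained in \cite{sampaio}, is conserved when $\gamma\le1-N$ (Theorem \ref{thm:energy}), and that uniqueness fails for saturated data (Theorem \ref{thm:nonunique}).

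\section{Main results}

Throughout, $N\ge3$ and repeated indices are summed. We write $z=v-v_*$, $\Gamma=\Gamma(|z|)$, $\Pi=\Pi(z)$ and $\cT=\partial_t+v\cdot\nabla_x$. Subscripts such as $\intxv$ indicate the variables of integration, each ranging over $\R^N$. The letter $\chi$ denotes a smooth, radial, non-increasing cutoff, equal to $1$ on the unit ball and supported in the ball of radius $2$. Matrices carry the operator norm.

After a rescaling we may take $\delta=1$. With $F=f(1-f)$, the equation reads
\begin{equation}\label{eq:lfd1}
\cT f=\Div_v(\abar\,\nabla_v f-\bbar F),\qquad \abar=a*_vF,\qquad \bbar=(\Div a)*_vf,
\end{equation}
where $\Div a=-(N-1)\Gamma z/|z|^2$. The initial data belong to
\[
\cX=\Big\{f_0:\R^{2N}\to[0,1]\ \text{ measurable},\quad \intxv f_0\,(1+|x|^2+|v|^2)<\infty\Big\}.
\]
For $-N\le\gamma<0$ and $0\le f\le1$, splitting the convolutions at $|z|=1$ gives
\begin{equation}\label{eq:coeff}
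|\abar|+|\Div_v\abar|+|\bbar|\le C\int_{v_*}\big(|z|^{\gamma+2}+|z|^{\gamma+1}\big)f_*\le C+C\int_{v_*}f_*\,(|v|^2+|v_*|^2).
\end{equation}
So the following definition makes sense. It is the one of \cite{sampaio}, with the natural bounds included.

\begin{definition}\label{def:weak}
A weak solution with initial datum $f_0\in\cX$ is a function $f\in C([0,\infty);\mathcal D'(\R^{2N}))$ with values in $[0,1]$, such that $\intxv f(t)(1+|v|^2)$ is bounded on bounded time intervals and, for all $t\ge0$ and $\varphi\in\mathcal D([0,\infty)\times\R^{2N})$,
\begin{equation}\label{eq:weak}
\intxv f(t)\varphi(t)-\intxv f_0\varphi(0)-\int_0^t\!\intxv f\,\cT\varphi
=\int_0^t\!\intxv \Big[f\,\abar:\nabla_v^2\varphi+(f\Div_v\abar+F\,\bbar)\cdot\nabla_v\varphi\Big].
\end{equation}
\end{definition}

Exchanging $v$ and $v_*$ in the last term, we can write the right-hand side of \eqref{eq:weak} as $\int_0^t\intxvv fF_*\,L\varphi$, where
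\begin{equation}\label{eq:L}
L\varphi=\Gamma\Big[\Pi:\nabla_v^2\varphi(v)-(N-1)\frac{z\cdot(\nabla_v\varphi(v)-\nabla_v\varphi(v_*))}{|z|^2}\Big],
\qquad |L\varphi|\le C\,\Gamma\,\|\nabla_v^2\varphi\|_{L^\infty}.
\end{equation}
Note that $L\varphi=0$ when $\varphi$ is a combination of $1$, $v_i$ and $|v|^2$.

The entropy is $S(f)=\intxv s(f)\le0$, with $s(r)=r\log r+(1-r)\log(1-r)$. We use two functionals to measure its dissipation. Let $\cO=\{(v,v_*):v\ne v_*\}$. For a measurable $g:\R^N\to[0,1]$, set $G=g(1-g)$ and $\theta(g)=2\arcsin\sqrt g$. Following \cite{sampaio}, we consider the distribution on $\cO$
\[
\Xi_g=\sqrt\Gamma\,\Pi\Big[\nabla_v\big(\sqrt{G_*}\,\theta(g)\big)-\nabla_{v_*}\big(\sqrt G\,\theta(g_*)\big)\Big],
\qquad\text{and}\qquad D(g)=\tfrac12\|\Xi_g\|_{L^2(\cO)}^2\in[0,\infty].
\]
For smooth $0<g<1$ this is the usual dissipation $\frac12\intvv\Gamma GG_*|\Pi(\nabla g/G-\nabla g_*/G_*)|^2$. (The factor $\frac12$, which comes from symmetrization, is omitted in \cite{sampaio}.)

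The functional $D$ vanishes on every characteristic function, so it gives no compactness. Our second functional is given, for smooth $g$, by
\begin{equation}\label{eq:Vsmooth}
\cV(g)=\intvv\Gamma\,\Big(|\Pi\nabla g|\,|\Pi\nabla g_*|-\Pi\nabla g\cdot\Pi\nabla g_*\Big).
\end{equation}
In general we define it by duality. For a matrix field $Y\in\mathcal D(\cO;\R^{N\times N})$, let
\[
\langle M_g,Y\rangle=\intvv g\,g_*\;\partial_{v_i}\partial_{v_{*j}}(\Pi Y\Pi)_{ij},
\]
which equals $\intvv \Pi\nabla g\cdot Y\,\Pi\nabla g_*$ when $g\in W^{1,1}_{loc}$. Then
\begin{equation}\label{eq:V}
\cV(g)=\sup\Big\{\big\langle M_g,\Gamma\,(X-\psi I)\big\rangle\ :\ \psi\in\mathcal D(\cO),\ X\in\mathcal D(\cO;\R^{N\times N}),\ |X|\le\psi\le1\Big\}.
\end{equation}
We will see that $\cV\le D$ on regular functions, whereas $\cV(\one_E)>0$ for every bounded set $E$ that is not a ball up to a null set. Applied to $f(t,x,\cdot)$, both $D$ and $\cV$ become functions of $(t,x)$.

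\begin{theorem}\label{thm:existence}
Let $-N\le\gamma<0$ and $f_0\in\cX$. There exists a weak solution $f$ of the LFD equation with initial datum $f_0$ which satisfies, for every $t\ge0$,

1) Pauli exclusion principle: $0\le f(t)\le1$.

2) Conservation of mass and momentum:
\[
\intxv f(t)=\intxv f_0,\qquad \intxv f(t)\,v=\intxv f_0\,v.
\]

3) Bounds on the kinetic energy and the moment of inertia:
\[
\intxv f(t)|v|^2\le\intxv f_0|v|^2,\qquad \intxv f(t)|x-tv|^2\le\intxv f_0|x|^2.
\]

4) Entropy inequality:
\[
S(f(t))+\int_0^t\!\int_x\max\{D(f),\cV(f)\}\le S(f_0).
\]
\end{theorem}

We call \emph{admissible} a weak solution with properties 1) to 4). Admissible solutions attain their initial data strongly in $L^1$, and they are stable under strong convergence of the data (Lemma \ref{lem:trace} and Remark \ref{rem:stability}).

The next result applies to all weak solutions, admissible or not.

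\begin{theorem}\label{thm:energy}
Let $-N\le\gamma\le1-N$, and let $f$ be any weak solution with initial datum $f_0\in\cX$. Then 2) holds, and both inequalities in 3) are equalities for every $t\ge0$. Moreover, the local conservation laws
\begin{equation}\label{eq:local}
\partial_t\int_vf+\Div_x\int_vfv=0,\qquad \partial_t\int_vfv+\Div_x\int_vf\,v\otimes v=0
\end{equation}
hold in the sense of distributions, and $\rho=\int_vf$ belongs to $L^{1+3/N}((0,\infty)\times\R^N)$.
\end{theorem}

For $N=3$ the range is $-3\le\gamma\le-2$, which contains all the potentials considered in \cite{sampaio}.

It is observed in \cite{sampaio} that $\one_E(x-tv,v)$ is a weak solution with datum $\one_E$. It satisfies 1) to 3), and also 4) with $D$ in place of the maximum. Rapidly oscillating solutions of this type are not compact, and this was the reason for modifying the equation there. Our last theorem shows that they are in general not the only solutions, and that admissibility rules them out.

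\begin{theorem}\label{thm:nonunique}
Let $-N\le\gamma<0$ and $f_0=\one_E\in\cX$. Suppose it is not true that almost every section $E_x=\{v:(x,v)\in E\}$ is a ball, possibly empty, up to a null set. Then every admissible solution satisfies $S(f(t))<0$ for all $t>0$. In particular it differs from $\one_E(x-tv,v)$, and the Cauchy problem has at least two weak solutions that satisfy 1) to 3) and the entropy inequality with dissipation $D$.
\end{theorem}

Some hypothesis on $E$ is needed. Indeed, \eqref{eq:Vsmooth} vanishes for radial non-increasing functions, hence by lower semicontinuity for balls. The characteristic function of $\{|x-tv|^2+|v|^2\le1\}$ is therefore admissible and stays saturated. For the Boltzmann-Fermi-Dirac equation, the corresponding role of balls was found by Lu \cite{lu01}; see also \cite{an-park}.

\begin{remark}
We do not reach the whole range $-N\le\gamma\le1$. Our compactness result holds for every $\gamma$. But for $\gamma\ge0$ the coefficient $\abar$ involves velocity moments of order $\gamma+2\ge2$, whose tails the energy does not control, and we leave existence open in that case. We also do not know whether energy is conserved when $1-N<\gamma<0$.
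\end{remark}

The paper is organized as follows. Section \ref{sec:compactness} contains the compactness result. In Section \ref{sec:approx} we solve an approximated equation. Sections \ref{sec:existence}, \ref{sec:energy} and \ref{sec:nonunique} prove Theorems \ref{thm:existence}, \ref{thm:energy} and \ref{thm:nonunique}, respectively.

\section{A compactness result for the LFD equation}\label{sec:compactness}

For $n\ge2$, let $\cO_n=\{1/n<|v-v_*|<n\}$, and define $\cV_n\le\cV$ as in \eqref{eq:V}, with $\psi$ restricted to $\mathcal D(\cO_n)$. If $g^n\weakstarto g$ in $L^\infty(\R^N)$, then $g^ng^n_*\weakstarto gg_*$, so that $\langle M_{g^n},Y\rangle\to\langle M_g,Y\rangle$ for each $Y$. Hence
\begin{equation}\label{eq:lsc}
\cV(g)\le\liminf_{n\to\infty}\cV_n(g^n)\qquad\text{whenever } g^n\weakstarto g.
\end{equation}
The goal of this section is the following statement, in which $\gamma$ is arbitrary.

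\begin{proposition}\label{prop:compactness}
Let $f^n:(0,\infty)\times\R^{2N}\to[0,1]$ be measurable functions. Assume that, for every $T>0$ and uniformly in $n$:
\begin{enumerate}[label=\alph*., font=\normalfont]
\item $\intxv f^n(t)(1+|x|^2+|v|^2)\le C_T$ for $t\le T$;
\item $\cT f^n=\sum_{|\alpha|\le2}\partial_v^\alpha h^n_\alpha$, with $h^n_\alpha$ bounded in $L^1_{loc}((0,\infty)\times\R^{2N})$;
\item $\int_0^T\int_x\cV_n(f^n)\le C_T$.
\end{enumerate}
Then a subsequence of $(f^n)_n$ converges strongly in $L^1((0,T)\times\R^{2N})$ for every $T>0$.
\end{proposition}

As in \cite{lions,villani,sampaio}, we treat the variables $(t,x)$ and the variable $v$ separately. The new part is the second one, where no ellipticity of $\abar$ is used.

\subsection{Velocity averages: compactness in time and position}
We use the following case of \cite[Theorem 1.1.8]{bgp}.

\begin{theorem}\label{thm:averaging}
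Let $(f^n)_n$ be bounded in $L^p_{loc}((0,\infty)\times\R^{2N})$ for some $p>1$, and let it satisfy hypothesis b. above. Then, for every $\phi\in\mathcal D(\R^N)$, the averages $\int_vf^n\phi$ are relatively compact in $L^1_{loc}((0,\infty)\times\R^N)$.
\end{theorem}

\subsection{Entropy dissipation: compactness in velocity}
We first explain where hypothesis c. comes from. The mechanism is the inequality of arithmetic and geometric means, used as in the Modica-Mortola theory of phase transitions \cite{modica}. The degenerate weights $G_*/G$ and $G/G_*$ cancel each other.

\begin{lemma}\label{lem:VD}
If $0\le g\le1$ and $\theta(g)\in W^{1,1}_{loc}(\R^N)$, then $\cV_n(g)\le\frac12\int_{\cO_n}|\Xi_g|^2$.
\end{lemma}
\begin{proof}
Since $g=\sin^2(\theta(g)/2)$, we have $\nabla g=\sqrt G\,\nabla\theta(g)$. Set
\[
p=\sqrt{G_*}\,\Pi\nabla_v\theta(g),\qquad p'=\sqrt G\,\Pi\nabla_{v_*}\theta(g_*).
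\]
Then $\Xi_g=\sqrt\Gamma(p-p')$ and $p\otimes p'=\Pi\nabla g\otimes\Pi\nabla g_*$. If $|X|\le\psi\le1$, then
\[
p\cdot(X-\psi I)p'\le\psi\,(|p||p'|-p\cdot p')\le\tfrac12\psi\,|p-p'|^2.
\]
It remains to multiply by $\Gamma$ and integrate.
\end{proof}

We now recover the gradient of $g$ from $\cV$, by integrating in $v_*$ against test functions and solving a linear system. Desvillettes \cite{desvillettes} used this device for the Landau entropy dissipation, and it was adapted to non-saturated Fermi-Dirac states in \cite{abdl21}.

\begin{lemma}\label{lem:static}
Let $n$ run over an infinite set of integers, and let $g^n:\R^N\to[0,1]$ satisfy $\sup_n\cV_n(g^n)<\infty$. If $g^n\weakstarto g$ and $g\in L^1(\R^N)$, then $g^n\to g$ in $L^1_{loc}(\R^N)$.
\end{lemma}
\begin{proof}
If $g=0$, this follows from $g^n\ge0$. Assume $g\ne0$.

\proofpart{1}{Directional derivatives}
For $Y\in\mathcal D(\cO;\R^{N\times N})$, define the smooth, compactly supported vector fields
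\[
(W^n_Y)_i(v)=-\int_{v_*}g^n_*\,\partial_{v_{*j}}(\Pi Y\Pi)_{ij},
\]
and define $W_Y$ in the same way from $g$. The $W^n_Y$ are equi-Lipschitz and converge pointwise to $W_Y$, hence uniformly. For $\phi\in\mathcal D(\R^N)$,
\[
\langle M_{g^n},\phi(v)Y\rangle=-\int_vg^n\Div(\phi W^n_Y)=\langle W^n_Y\cdot\nabla g^n,\phi\rangle .
\]
Choose $\psi\in\mathcal D(\cO)$ with $0\le\psi\le1$ and $\psi=1$ on $\supp Y$, and a constant $c>0$ with $|Y|\le c\,\Gamma$. If $|\phi|\le1$ and $n$ is large, the fields $X=\pm\phi Y/(c\Gamma)$ are allowed in the definition of $\cV_n$. Therefore
\[
|\langle W^n_Y\cdot\nabla g^n,\phi\rangle|\le c\,\cV_n(g^n)+c\,\langle M_{g^n},\Gamma\psi I\rangle .
\]
The last term is bounded because $0\le g^n\le1$. Thus $W^n_Y\cdot\nabla g^n$ is bounded in the space of finite measures, for $n$ large.

\proofpart{2}{Regular points}
Call $v_0$ \emph{regular} if the vectors $W_Y(v_0)$ span $\R^N$ as $Y$ varies. In that case, choose $Y_1,\dots,Y_N$ giving a basis. On a small ball $U$ centered at $v_0$, and for $n$ large, the matrix with rows $W^n_{Y_l}$ has a smooth inverse, bounded uniformly in $n$. By Step 1, $(g^n)_n$ is bounded in $BV(U)$ for $n$ large, so $g^n\to g$ in $L^1(U)$.

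\proofpart{3}{At most one point is not regular}
If $v_0$ is not regular, some unit vector $\eta$ is orthogonal to all the $W_Y(v_0)$. Write $\Pi_0=\Pi(v_0-v_*)$, and note that $\Pi_0\eta\neq0$ when $v_*$ is off the line $\ell_0=v_0+\R\eta$. Given $\zeta\in\mathcal D(\R^N\setminus\ell_0;\R^N)$, we can choose $Y$ with
\[
Y(v_0,v_*)=|\Pi_0\eta|^{-2}\,\eta\otimes\zeta(v_*).
\]
Then $0=\eta\cdot W_Y(v_0)=-\int_{v_*}g_*\Div_{v_*}(\Pi_0\zeta)$. In other words, $\Pi_0\nabla g=0$ outside $\ell_0$.

Suppose that $v_1\ne v_0$ is not regular either. Then $\Pi_1\nabla g=0$ outside a line $\ell_1$, where $\Pi_1=\Pi(v_1-v_*)$. Off the line through $v_0$ and $v_1$, the matrix $\Pi_0+\Pi_1$ has a smooth inverse. Hence $\nabla g=0$ outside three lines. Since $N\ge3$, their complement is connected, so $g$ is constant. This is impossible because $g$ is integrable and nonzero.

We conclude that $g^n\to g$ in $L^1_{loc}$ away from at most one point. As the functions are uniformly bounded, the convergence holds in $L^1_{loc}(\R^N)$.
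\end{proof}

\subsection{Compactness in all variables}
\begin{proof}[Proof of Proposition \ref{prop:compactness}]
Passing to a subsequence, $f^n\weakstarto f$ in $L^\infty$, and $f(t,x,\cdot)\in L^1(\R^N)$ for a.e. $(t,x)$ by a. We apply Theorem \ref{thm:averaging} to a countable family of test functions which is dense in $L^1(\R^N)$. A diagonal extraction then gives
\[
f^n(t,x,\cdot)\weakstarto f(t,x,\cdot)\quad\text{in }L^\infty(\R^N),\quad\text{for a.e. }(t,x).
\]
Fix $T,R,K>0$ and set $u_n(t,x)=\int_{|v|\le R}|f^n-f|\le CR^N$. By Lemma \ref{lem:static}, $u_n\one_{\{\cV_n(f^n)\le K\}}\to0$ almost everywhere. By c., the set where $t\le T$ and $\cV_n(f^n)>K$ has measure at most $C_T/K$. Dominated convergence yields
\[
\limsup_{n\to\infty}\int_0^T\!\int_{|x|\le R}u_n\le CR^NC_T/K .
\]
We let $K\to\infty$, and use a. to control the region where $|x|>R$ or $|v|>R$.
\end{proof}

\section{Cauchy theory for the approximated equation}\label{sec:approx}

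Let $\kappa_n\in\mathcal D((0,\infty))$ satisfy $0\le\kappa_n\le1$ and $\kappa_n=1$ on $[1/n,n]$. We write $\kappa_n$ for $\kappa_n(|z|)$ and set $a^n=\kappa_na$. This kernel is smooth and compactly supported, and $\Div a^n=\kappa_n\Div a$ because $\Pi z=0$. For $\eps>0$, we consider
\begin{equation}\label{eq:approx}
\cT f=\Div_v\big((\abar^n+\eps I)\nabla_vf-\bbar^nF\big),\qquad f|_{t=0}=f_0,
\end{equation}
with $\abar^n=a^n*_vF$ and $\bbar^n=(\Div a^n)*_vf$. The weak form of this problem is
\begin{equation}\label{eq:weak-approx}
\intxv f(t)\varphi(t)-\intxv f_0\varphi(0)=\int_0^t\!\intxv f\,(\cT\varphi+\eps\Delta_v\varphi)+\int_0^t\!\intxvv\kappa_n\,fF_*\,L\varphi .
\end{equation}

\begin{proposition}\label{prop:approx}
For $f_0\in\cX$, problem \eqref{eq:approx} has a solution $f\in C([0,\infty);L^2(\R^{2N}))$ with $0\le f\le1$ and with $\nabla_vf,\nabla_v\theta(f)\in L^2((0,T)\times\R^{2N})$ for all $T$. It conserves mass and momentum, and for all $t\ge0$,
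\begin{gather}
\intxv f(t)|v|^2=\intxv f_0\,(|v|^2+2N\eps t),\qquad
\intxv f(t)|x-tv|^2=\intxv f_0\,\big(|x|^2+\tfrac23N\eps t^3\big),\label{eq:moments}\\
S(f(t))+\frac12\int_0^t\!\intxvv\kappa_n|\Xi_f|^2\le S(f_0).\label{eq:entropy-approx}
\end{gather}
\end{proposition}

We isolate the argument for the conservation laws, since it will be used again.

\begin{lemma}\label{lem:conservation}
Let $f_0\in\cX$, and let $f$, with values in $[0,1]$, satisfy \eqref{eq:weak-approx}. Here we also allow $\eps=0$ and $\kappa_n\equiv1$. Assume that $f\in L^\infty(0,T;L^1(\R^{2N}))$ and
\[
\int_0^T\!\intxvv\kappa_n\Gamma ff_*<\infty .
\]
Then mass and momentum are conserved and \eqref{eq:moments} holds, for all $t\le T$.
\end{lemma}
\begin{proof}
Let $q(y,v)$ be one of $1$, $|v|^2$, $|y|^2$, $v_i$. Set $q_R(y,v)=q(y,v)\chi((y,v)/R)$ and $\varphi_R=q_R(x-tv,v)$. Then $\cT\varphi_R=0$, and $\nabla_v^2\varphi_R$ is bounded uniformly for $R\ge1$ and $t\le T$. Since $L$ annihilates $q(x-tv,v)$, we have $L\varphi_R\to0$ pointwise as $R\to\infty$. By \eqref{eq:L} and dominated convergence, the collision term in \eqref{eq:weak-approx} tends to zero, and the viscous term tends to $\eps\int_0^t\intxv f\,\Delta_v[q(x-\tau v,v)]\,d\tau$. The left-hand side converges by monotone convergence for the first three choices of $q$, and then by dominated convergence for $q=v_i$.
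\end{proof}

We will also need the elementary bound
\begin{equation}\label{eq:s-bound}
0\le-s(r)\le(1+w)\,r+e^{-w/2}\qquad(0\le r\le1,\ w\ge0),
\end{equation}
obtained by comparing $r$ with $e^{-w}$. Take $w=|x|+|v|$. On a family of functions in $\cX$ with bounded second moments, $S$ is then bounded and the tails of $s(f)$ are uniformly small. Since $s$ is convex, $S$ is weakly-$*$ lower semicontinuous on such a family.

\begin{proof}[Proof of Proposition \ref{prop:approx}]
\proofpart{1}{The linear problem}
Let $A$ be a bounded measurable symmetric matrix field with $A\ge\eps I$, and let $H\in L^2((0,T)\times\R^{2N})$. It is classical that the problem
\begin{equation}\label{eq:linear}
\cT f=\Div_vJ,\qquad J=A\nabla_vf-H,\qquad f|_{t=0}=f_0,
\end{equation}
has a unique solution in $L^2((0,T)\times\R^N_x;H^1(\R^N_v))$, and that this solution belongs to $C([0,T];L^2)$. See \cite[Appendix A]{degond}, and \cite{ain} for measurable coefficients. If $\beta\in C^2(\R)$ has a bounded second derivative and $\beta(0)=\beta'(0)=0$, then
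\begin{equation}\label{eq:chain}
\intxv\beta(f(t))=\intxv\beta(f_0)-\int_0^t\!\intxv\beta''(f)\,J\cdot\nabla_vf .
\end{equation}
To see this, mollify in $(t,x)$, which commutes with $\cT$ and $\nabla_v$, and multiply by $\beta'$ of the mollified function and by $\chi(x/R^2)\chi(v/R)$. Then remove the mollification and let $R\to\infty$. The choice $\beta(r)=r^2$ gives
\begin{equation}\label{eq:L2}
\|f(t)\|_{L^2}^2+\eps\int_0^t\|\nabla_vf\|_{L^2}^2\le\|f_0\|_{L^2}^2+\eps^{-1}\int_0^t\|H\|_{L^2}^2 .
\end{equation}

\proofpart{2}{A fixed point}
Let $\lambda=\eps^{-1}\|\Div a^n\|_{L^1}^2$. The set
\[
\mathcal K=\{g:\ \|g(t)\|_{L^2}^2\le e^{\lambda t}\|f_0\|_{L^2}^2\text{ for a.e. }t>0\}
\]
is closed and convex in the Fr\'echet space $L^1_{loc}((0,\infty)\times\R^{2N})$. For $g\in\mathcal K$, put $\hat g=\min(\max(g,0),1)$, and let $\Phi(g)$ be the solution of \eqref{eq:linear} with
\[
A_g=a^n*_v\big(\hat g(1-\hat g)\big)+\eps I,\qquad H_g=\big((\Div a^n)*_v\hat g\big)\,\hat g(1-\hat g).
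\]
The matrices $A_g$ are uniformly bounded and $|H_g|^2\le\eps\lambda g^2$. So \eqref{eq:L2} shows that $\Phi(\mathcal K)\subset\mathcal K$, and that $\nabla_v\Phi(g)$ and the flux $J$ are bounded in $L^2$ on bounded time intervals.

By Theorem \ref{thm:averaging}, the mollifications in $v$ of the functions $\Phi(g)$, at any fixed scale, form a relatively compact set in $L^1_{loc}$. By the gradient bound, they approximate $\Phi(g)$ uniformly in $g$. Hence $\Phi(\mathcal K)$ is relatively compact.

If $g_k\to g$ in $\mathcal K$, then along a subsequence $A_{g_k}\to A_g$ boundedly a.e., and $H_{g_k}\to H_g$ weakly in $L^2$ on bounded time intervals. We can therefore pass to the limit in \eqref{eq:linear}, and uniqueness shows that $\Phi$ is continuous. The Schauder-Tychonoff theorem provides a fixed point $f$.

Apply \eqref{eq:chain} with a nonnegative convex $\beta$ that vanishes exactly on $[0,1]$. Since $\beta''(f)H_f=0$, we obtain $\intxv\beta(f(t))\le0$. Thus $0\le f\le1$, and $f$ solves \eqref{eq:approx}.

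\proofpart{3}{Moments}
By Young's inequality, $\intxvv\kappa_n\Gamma ff_*\le\|\kappa_n\Gamma\|_{L^1}\|f\|_{L^2}^2$. Since $f$ and the coefficients are bounded, \eqref{eq:weak-approx} extends to
\[
\varphi=\exp\big(-R^{-1}(1+|x-tv|^2+|v|^2)^{1/2}\big),\qquad R\ge1,
\]
for which $\cT\varphi=0$ and $|\nabla_v^2\varphi|\le C_T\varphi/R$ when $t\le T$. Gr\"onwall's lemma and the limit $R\to\infty$ give $\|f(t)\|_{L^1}\le\|f_0\|_{L^1}$. Lemma \ref{lem:conservation} now applies.

\proofpart{4}{Entropy}
For $\mu>0$, define $s_\mu$ on $[0,1]$ by $s_\mu''(r)=1/(r(1-r)+\mu)$ and $s_\mu(0)=s_\mu(1)=0$. Then $s_\mu\le0$, and $s_\mu$ decreases to $s$ as $\mu\downarrow0$. We use \eqref{eq:chain} with $\beta(r)=s_\mu(r)-s_\mu'(0)r$, together with conservation of mass:
\[
\intxv s_\mu(f(t))+\int_0^t\!\intxv\frac{(\abar^n+\eps I)\nabla_vf\cdot\nabla_vf}{F+\mu}=\intxv s_\mu(f_0)+\int_0^t\!\intxv\frac{F}{F+\mu}\,\bbar^n\cdot\nabla_vf .
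\]
Here $\bbar^n=a^n*_v\nabla_vf$ belongs to $L^2$, the gradient $\nabla_vf$ vanishes a.e. on $\{F=0\}$, and $S(f(t))$ is finite by \eqref{eq:moments} and \eqref{eq:s-bound}. So $\nabla_vf/\sqrt{F+\mu}$ is bounded in $L^2$ as $\mu\to0$. Its limit is $\nabla_v\theta(f)$, because $\theta'(r)=(r(1-r))^{-1/2}$. Dropping the viscous term, we find
\[
S(f(t))+\int_0^t\!\intxvv\Big[F_*\,a^n\nabla_v\theta(f)\cdot\nabla_v\theta(f)-a^n\nabla_vf\cdot\nabla_{v_*}f_*\Big]\le S(f_0).
\]
Since $\nabla_vf=\sqrt F\,\nabla_v\theta(f)$, symmetrizing in $v$ and $v_*$ turns the bracket into $\frac12\kappa_n|\Xi_f|^2$. This is \eqref{eq:entropy-approx}.
\end{proof}

\section{Proof of Theorem \ref{thm:existence}}\label{sec:existence}

Let $f^n$ be the solution given by Proposition \ref{prop:approx}, with kernel $a^n$, viscosity $\eps=1/n$ and initial datum $f_0$. We write $F^n=f^n(1-f^n)$ and $D_n(g)=\frac12\intvv\kappa_n|\Xi_g|^2$.

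\begin{proof}[Proof of Theorem \ref{thm:existence}]
\proofpart{1}{Compactness}
We check the hypotheses of Proposition \ref{prop:compactness}. Hypothesis a. follows from conservation of mass and \eqref{eq:moments}. For b., we write
\[
\cT f^n=\partial_{v_i}\partial_{v_j}\big((\abar^n_{ij}+\delta_{ij}/n)f^n\big)-\Div_v\big(f^n\Div_v\abar^n+F^n\bbar^n\big).
\]
The bound \eqref{eq:coeff} holds for $a^n$ uniformly in $n$, so the coefficients are bounded in $L^\infty(0,T;L^1_{loc}(\R^{2N}))$. For c., Lemma \ref{lem:VD}, \eqref{eq:entropy-approx} and \eqref{eq:s-bound} give
\[
\int_0^T\!\int_x\cV_n(f^n)\le\int_0^T\!\int_xD_n(f^n)\le S(f_0)-S(f^n(T))\le C_T .
\]
Hence, along a subsequence, $f^n\to f$ a.e. and in $L^1((0,T)\times\R^{2N})$ for every $T$.

The same bound on the coefficients shows that $t\mapsto\intxv f^n(t)\phi$ is equi-Lipschitz on $[0,T]$ for each $\phi\in\mathcal D(\R^{2N})$. By the Arzel\`a-Ascoli theorem, after a further extraction and a modification of $f$ on a null set of times, we have $f\in C([0,\infty);\mathcal D'(\R^{2N}))$ and
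\begin{equation}\label{eq:every-t}
f^n(t)\weakstarto f(t)\qquad\text{for every }t\ge0 .
\end{equation}
This gives 1). Together with the uniform second moments it gives 2). Property 3) follows from \eqref{eq:moments} by lower semicontinuity.

\proofpart{2}{Passing the equation to the limit}
Only the collision term in \eqref{eq:weak-approx} needs attention. Let $\varphi$ be supported in $\{|x|,|v|\le R\}$, and let $\Lambda\ge2R$. Then $L\varphi=0$ unless $|x|\le R$ and $\min(|v|,|v_*|)\le R$.

On the region $\max(|v|,|v_*|)\le\Lambda$, we have $\kappa_nf^nF^n_*L\varphi\to fF_*L\varphi$ a.e. These functions are dominated by $C\Gamma$, which is locally integrable, so the integrals converge.

On the region $\max(|v|,|v_*|)>\Lambda$, the quantity $|z|$ is comparable to the larger of the two speeds. We bound by $1$ the factor evaluated at the smaller velocity, and find that this region contributes at most
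\[
C_\varphi\,\Lambda^{\gamma}\int_0^t\!\intxv f^n|v|^2 .
\]
The same bound holds for $f$. As $\gamma<0$, it tends to zero when $\Lambda\to\infty$, uniformly in $n$. Therefore $f$ satisfies \eqref{eq:weak}.

\proofpart{3}{Entropy inequality}
For a.e. $(t,x)$, the functions $g^n=f^n(t,x,\cdot)$ converge a.e. to $g=f(t,x,\cdot)$. Hence $\Xi_{g^n}\to\Xi_g$ in $\mathcal D'(\cO)$. On each compact subset of $\cO$ we have $\kappa_n=1$ for $n$ large, so $D(g)\le\liminf_nD_n(g^n)$. By \eqref{eq:lsc} and Lemma \ref{lem:VD}, also $\cV(g)\le\liminf_nD_n(g^n)$. Fatou's lemma, \eqref{eq:entropy-approx} and the lower semicontinuity of $S$ along \eqref{eq:every-t} now give, for every $t$,
\[
\int_0^t\!\int_x\max\{D(f),\cV(f)\}\le\liminf_{n\to\infty}\big(S(f_0)-S(f^n(t))\big)\le S(f_0)-S(f(t)).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:stability}
Let $f^n$ be admissible solutions whose data converge to $f_0$ in $L^1((1+|x|^2+|v|^2)\,dxdv)$. The initial entropies converge, by \eqref{eq:s-bound}. The proof above then applies with $\kappa_n\equiv1$, $\eps=0$ and $\max\{D,\cV\}$ in place of $D_n$. So a subsequence of $(f^n)_n$ converges strongly to an admissible solution with datum $f_0$.
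\end{remark}

\section{Proof of Theorem \ref{thm:energy}}\label{sec:energy}

In view of Lemma \ref{lem:conservation}, we have to show that $\Gamma ff_*$ is integrable. The required bound on the density comes from Serre's compensated integrability, whose application to kinetic equations appears in \cite[Section 3.4]{serre}. Wang \cite{wang} has recently used it to obtain a density estimate and energy conservation for the Vlasov-Poisson system.

\begin{theorem}[{\cite[Theorem 2.3]{serre}}]\label{thm:serre}
Let $d\ge2$, and let $A$ be an integrable, compactly supported field of symmetric positive semi-definite $d\times d$ matrices on $\R^d$, with $\Div A\in L^1$. Then
\[
\int_{\R^d}(\det A)^{\frac1{d-1}}\le c_d\,\|\Div A\|_{L^1}^{\frac d{d-1}} .
\]
\end{theorem}

The cited theorem gives this for smooth $A$, and the general case follows by mollification and Fatou's lemma. The Pauli bound turns the determinant into a power of the density.

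\begin{lemma}\label{lem:det}
Let $0\le g\le1$ have mass $\rho$ and finite energy, and let $A=\int_vg\,(1,v)\otimes(1,v)$. Then $\det A\ge c_N\rho^{N+3}$, with $c_N>0$.
\end{lemma}
\begin{proof}
Assume $\rho>0$. Let $u=\rho^{-1}\int_vgv$ and $P=\int_vg\,(v-u)\otimes(v-u)$. The matrix $P$ is positive definite, and $\det A=\rho\det P$. Since $\int_vg\,P^{-1}(v-u)\cdot(v-u)=N$, at least half of the mass lies in the ellipsoid $\{P^{-1}(v-u)\cdot(v-u)\le2N/\rho\}$. As $g\le1$, its volume $C_N\rho^{-N/2}(\det P)^{1/2}$ is at least $\rho/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Set $\sigma=N+\gamma+2\in[2,3]$. Since $\sigma\le N$, the function $\Gamma(r)=r^{\sigma-N}$ is non-increasing. Splitting the integral at $|z|=m^{1/N}$, we see that any $0\le g\le1$ of mass $m$ satisfies
\begin{equation}\label{eq:bathtub}
\sup_v\int_{v_*}\Gamma\,g_*\le Cm^{\sigma/N}.
\end{equation}

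\proofpart{1}{Local conservation laws}
Take $\varphi=\zeta(t,x)p(v)\chi(v/R)$, where $\zeta\in\mathcal D((0,\infty)\times\R^N)$, $p\in\{1,v_1,\dots,v_N\}$ and $R\ge1$. Then $|\nabla_v^2\varphi|\le C/R$. Moreover, $L\varphi=0$ unless the larger of $|v|,|v_*|$ is at least $R$ and the smaller is at most $2R$. Applying \eqref{eq:bathtub} to the characteristic function of $\{|v_*|\le2R\}$, we get
\[
\intvv fF_*|L\varphi|\le CR^{\sigma-1}\int_{|v|\ge R}f\le CR^{\sigma-3}\int_{|v|\ge R}f|v|^2 .
\]
Since $\sigma\le3$, the right-hand side tends to zero in $L^1((0,T)\times\R^N)$ as $R\to\infty$. This proves \eqref{eq:local}.

\proofpart{2}{The density estimate}
By \eqref{eq:local}, the tensor $A(t,x)=\int_vf\,(1,v)\otimes(1,v)$ is divergence-free in $(t,x)$. Let $\alpha\in\mathcal D((0,T))$ satisfy $0\le\alpha\le1$ and $\|\alpha'\|_{L^1}\le2$, and put $\zeta=\alpha(t)\chi(x/R)$. Then $\Div(\zeta A)=A\nabla_{t,x}\zeta$, so
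\[
\|\Div(\zeta A)\|_{L^1}\le2\sup_{t\le T}\intxv f(1+|v|)+\frac CR\int_0^T\!\intxv f(1+|v|^2).
\]
We apply Theorem \ref{thm:serre} to $\zeta A$ with $d=N+1$, and let $R\to\infty$ and then $\alpha\uparrow1$. By Lemma \ref{lem:det},
\begin{equation}\label{eq:density}
\int_0^T\!\int_x\rho^{1+3/N}\le C_N\Big(\sup_{t\le T}\intxv f(1+|v|)\Big)^{1+1/N}.
\end{equation}

\proofpart{3}{Conclusion}
By \eqref{eq:bathtub} and \eqref{eq:density},
\[
\int_0^T\!\intxvv\Gamma ff_*\le C\int_0^T\!\int_x\rho^{1+\sigma/N}\le C\int_0^T\!\int_x\big(\rho+\rho^{1+3/N}\big)<\infty .
\]
Lemma \ref{lem:conservation}, with $\eps=0$ and $\kappa_n\equiv1$, gives the conservation of mass, momentum, energy and moment of inertia. The right-hand side of \eqref{eq:density} is then bounded independently of $T$.
\end{proof}

\section{Proof of Theorem \ref{thm:nonunique}}\label{sec:nonunique}

We need two lemmas. The first concerns the initial datum, and the second describes the functions on which $\cV$ vanishes.

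\begin{lemma}\label{lem:trace}
If $f$ is admissible, then $f(t)\to f_0$ in $L^1(\R^{2N})$ as $t\to0$.
\end{lemma}
\begin{proof}
We know that $f(t)\weakstarto f_0$, with bounded second moments, and that $S(f(t))\le S(f_0)$. Since $s''\ge4$, the function $s(r)-2r^2$ is convex, so $S(f)-2\|f\|_{L^2}^2$ is lower semicontinuous along this family. Hence $\limsup_{t\to0}\|f(t)\|_{L^2}\le\|f_0\|_{L^2}$. This gives strong convergence in $L^2$, and then in $L^1$ by the moment bound.
\end{proof}

\begin{lemma}\label{lem:rigidity}
Let $0\le g\le1$ satisfy $\int_vg\,(1+|v|)<\infty$ and $\cV(g)=0$. Then $g(v)=h(|v-u|)$ a.e., for some $u\in\R^N$ and some non-increasing function $h$.
\end{lemma}
\begin{proof}
We may assume that $g\ne0$.

\proofpart{1}{The structure of $M_g$}
Taking $X=0$ in \eqref{eq:V} and rescaling $\psi$, we obtain
\begin{equation}\label{eq:trace}
\langle M_g,\psi I\rangle\ge0\qquad\text{for all }0\le\psi\in\mathcal D(\cO).
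\end{equation}
Next, let $Y\in\mathcal D(\cO;\R^{N\times N})$ be antisymmetric, and choose $\psi\in\mathcal D(\cO)$ with $0\le\psi\le1$ and $\psi=1$ on $\supp Y$. For $\tau\in\R$, the field $X_\tau=\psi\exp(\tau Y/\Gamma)$ satisfies $|X_\tau|=\psi$. So the smooth function $\tau\mapsto\langle M_g,\Gamma(X_\tau-\psi I)\rangle$ is nonpositive and vanishes at $\tau=0$. Its derivative there is therefore zero, that is, $\langle M_g,Y\rangle=0$.

\proofpart{2}{Radial symmetry}
Let $\omega_{ijk}$ be a constant, totally antisymmetric tensor, and take $Y_{ij}=\phi\,\omega_{ijk}z_k$ with $\phi\in\mathcal D(\cO)$. Then $\Pi Y\Pi=Y$, and Step 1 gives
\[
\intvv g\,g_*\;\omega_{ijk}z_k\,\partial_{v_i}\partial_{v_{*j}}\phi=0 .
\]
This identity extends to $\phi\in\mathcal D(\R^{2N})$, because multiplying $\phi$ by $1-\chi(z/r)$ changes the integral by $O(r^{N-1})$. Choose $\phi=\alpha(v)\,v_{*l}\,\chi(v_*/R)$ with $\alpha\in\mathcal D(\R^N)$, and let $R\to\infty$. With $u=\int_vgv/\int_vg$, we find
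\[
\int_vg\;\omega_{ilk}(v-u)_k\,\partial_{v_i}\alpha=0 .
\]
Given two distinct indices $i_0,k_0$, we can pick $l$ different from both, since $N\ge3$. The choice $\omega=e_{i_0}\wedge e_l\wedge e_{k_0}$ shows that $(v-u)_{k_0}\partial_{v_{i_0}}g-(v-u)_{i_0}\partial_{v_{k_0}}g=0$. Hence $g$ is invariant under rotations about $u$, and $g=h(|v-u|)$.

\proofpart{3}{Monotonicity}
After a translation, $u=0$. Let $\alpha,\beta\in\mathcal D((0,\infty))$ and $w\in\mathcal D((-1,1))$ be nonnegative, with $w\neq0$, and set
\[
\psi=\alpha(|v|)\,\beta(|v_*|)\;w\Big(\frac{v\cdot v_*}{|v||v_*|}\Big)\frac{(|v||v_*|)^{2-N}}{|\Pi v|^2}.
\]
On its support $v$ and $v_*$ are not collinear, so $\psi\in\mathcal D(\cO)$. Since $\Pi v=\Pi v_*$, for smooth $h$ we have
\[
\Pi\nabla g\cdot\Pi\nabla g_*=h'(|v|)\,h'(|v_*|)\,\frac{|\Pi v|^2}{|v||v_*|}.
\]
Polar coordinates then give $\langle M_g,\psi I\rangle=c_w\,\langle h',\alpha\rangle\langle h',\beta\rangle$, with $c_w>0$. By approximation, this identity holds for every bounded measurable $h$. In view of \eqref{eq:trace}, the numbers $\langle h',\alpha\rangle$ with $\alpha\ge0$ are either all nonnegative or all nonpositive. So $h$ is monotone, and it is non-increasing because $g$ is integrable and nonzero.
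\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
We have $S(f_0)=0$ and $S\le0$. Suppose that an admissible solution satisfies $S(f(t_0))=0$ for some $t_0>0$. By 4), $\cV(f(t,x,\cdot))=0$ for a.e. $(t,x)\in(0,t_0)\times\R^N$. By Lemma \ref{lem:trace}, we can find times $t_k\to0$ such that, for a.e. $x$,
\[
\cV(f(t_k,x,\cdot))=0\quad\text{for all }k,\qquad f(t_k,x,\cdot)\to\one_{E_x}\quad\text{in }L^1(\R^N).
\]
By \eqref{eq:lsc}, $\cV(\one_{E_x})=0$ for a.e. $x$. Lemma \ref{lem:rigidity} then shows that almost every $E_x$ is a ball up to a null set, contrary to our hypothesis.

Hence $S(f(t))<0$ for all $t>0$. An admissible solution exists by Theorem \ref{thm:existence}. It differs from the weak solution $\one_E(x-tv,v)$, whose entropy is zero at all times.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alexandre} R. Alexandre, \emph{On some related non homogeneous 3D Boltzmann models in the non cutoff case}, J. Math. Kyoto Univ. 40 (2000), 493--524.

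\bibitem{abdl21} R. Alonso, V. Bagland, L. Desvillettes and B. Lods, \emph{About the use of entropy production for the Landau-Fermi-Dirac equation}, arXiv:2012.12998.

\bibitem{abdl22} R. Alonso, V. Bagland, L. Desvillettes and B. Lods, \emph{About the Landau-Fermi-Dirac equation with moderately soft potentials}, Arch. Ration. Mech. Anal. 244 (2022), 779--875.

\bibitem{an-park} G. An and S. Park, \emph{On the Boltzmann-Fermi-Dirac equation for hard potential: global existence and uniqueness, Gaussian lower bound, and moment estimates}, arXiv:2511.02273.

\bibitem{ain} P. Auscher, C. Imbert and L. Niebel, \emph{Weak solutions to Kolmogorov-Fokker-Planck equations: regularity, existence and uniqueness}, arXiv:2403.17464.

\bibitem{bagland} V. Bagland, \emph{Well-posedness for the spatially homogeneous Landau-Fermi-Dirac equation for hard potentials}, Proc. Roy. Soc. Edinburgh Sect. A 134 (2004), 415--447.

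\bibitem{bgp} F. Bouchut, F. Golse and M. Pulvirenti, \emph{Kinetic Equations and Asymptotic Theory}, Series in Applied Mathematics, Elsevier, 2000.

\bibitem{degond} P. Degond, \emph{Global existence of smooth solutions for the Vlasov-Fokker-Planck equation in 1 and 2 space dimensions}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 519--542.

\bibitem{desvillettes} L. Desvillettes, \emph{Entropy dissipation estimates for the Landau equation in the Coulomb case and applications}, J. Funct. Anal. 269 (2015), 1359--1403.

\bibitem{diperna-lions} R. J. DiPerna and P.-L. Lions, \emph{On the Cauchy problem for Boltzmann equations: global existence and weak stability}, Ann. of Math. 130 (1989), 321--366.

\bibitem{dolbeault} J. Dolbeault, \emph{Kinetic models and quantum effects: a modified Boltzmann equation for Fermi-Dirac particles}, Arch. Rational Mech. Anal. 127 (1994), 101--131.

\bibitem{ggz} W. Golding, M. P. Gualdani and N. Zamponi, \emph{Existence of smooth solutions to the Landau-Fermi-Dirac equation with Coulomb potential}, Commun. Math. Sci. 20 (2022), 2315--2365.

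\bibitem{gh} W. Golding and C. Henderson, \emph{Global smooth solutions to the inhomogeneous Landau-Fermi-Dirac equation}, arXiv:2608.31071.

\bibitem{landau} L. D. Landau, \emph{The transport equation in the case of Coulomb interactions}, Phys. Z. Sowjet. 10 (1936), 154.

\bibitem{lions} P.-L. Lions, \emph{On Boltzmann and Landau equations}, Philos. Trans. Roy. Soc. London Ser. A 346 (1994), 191--204.

\bibitem{lu01} X. Lu, \emph{On spatially homogeneous solutions of a modified Boltzmann equation for Fermi-Dirac particles}, J. Stat. Phys. 105 (2001), 353--388.

\bibitem{lu08} X. Lu, \emph{On the Boltzmann equation for Fermi-Dirac particles with very soft potentials: global existence of weak solutions}, J. Differential Equations 245 (2008), 1705--1761.

\bibitem{modica} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. 98 (1987), 123--142.

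\bibitem{sampaio} P. Sampaio, \emph{Global solutions to the Landau-Fermi-Dirac equation}, arXiv:2410.12681.

\bibitem{serre} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem{villani} C. Villani, \emph{On the Cauchy problem for Landau equation: sequential stability, global existence}, Adv. Differential Equations 1 (1996), 793--816.

\bibitem{wang} Z. Wang, \emph{A critical density estimate for the Vlasov-Poisson system: energy conservation and moment propagation}, arXiv:2607.26840.

\end{thebibliography}

\end{document}
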